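# The Eisenbud–Levine–Khimshiashvili formula on singular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a signature formula for the index of a 1-form or a vector field on an arbitrary real isolated singularity. The quadratic form is a residue pairing on one cohomology group of the punctured spectrum. Its definition uses no deformation and no resolution, and the singularity need not be smoothable, normal or Cohen–Macaulay. For 1-forms on complete intersections of any dimension we give a second formula, directly in terms of the equations. We also prove a signature formula for 1-forms on real algebraic varieties with arbitrary singularities.

## 1. Introduction

### 1.1. The problem and previous results

Let $V\subset(\mathbb C^N,0)$ be a reduced analytic germ of pure dimension $n$, defined over $\mathbb R$ and smooth outside $0$. Let $L$ be the link of its real part $V_{\mathbb R}$. Let $s$ be a real analytic 1-form on $V$, or a real analytic vector field tangent to $V$. We call $s$ *admissible* if it has no zeros on $V\setminus\{0\}$.

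Deform $s$ on $V_{\mathbb R}$, keeping it fixed near $L$, so that it points outwards near $0$ and has finitely many other zeros. The *radial index* $\operatorname{ind}(s)$ is $1$ plus the sum of the Poincaré–Hopf indices of these zeros.

For 1-forms, this index is defined on any Whitney stratified real variety [EG2]. It is independent of the stratification and satisfies conservation of number. For a function $g$ with $g(0)=0$ and an isolated critical point,

$$\operatorname{ind}(dg)=1-\chi(\Phi_-(g)),\qquad \Phi_\pm(g)=V_{\mathbb R}\cap\{|x|\le\varepsilon,\ g=\pm t\},\quad 0<t\ll\varepsilon\ll1. \tag{1}$$

If $V$ is smooth, the theorem of Eisenbud–Levine and Khimshiashvili (ELK) [EL, Kh] says that $\operatorname{ind}(s)$ is the signature of a residue pairing. The following extensions were known.

* Curves were treated by Montaldi–van Straten [MvS] and Klehn [Kl].
* Vector fields on hypersurfaces were treated by Gómez-Mont, Mardešić and Giraldo; see [Ma].
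* For 1-forms on complete intersections, Ebeling and Gusein-Zade gave a formula on a smoothing [EG1]. They also defined local quadratic forms [EG3], whose relation to the index remained unclear.
* In [EG4] they pointed out that no ELK formula for 1-forms was available even on hypersurfaces. They proved one for quotients by finite abelian groups.
* Hennings [He] recently obtained signature formulas on complete intersections, for vector fields and, in odd dimension, for general 1-forms.

In dimension at least two, these results require a complete intersection or a quotient presentation. There are also formulas for Euler characteristics using degrees of auxiliary maps, such as [Sz]. See [Du] for the related search for a real Lê–Greuel formula.

### 1.2. Arbitrary isolated singularities

Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Let $(A,\mathfrak m)$ be the real analytic local algebra of $V$, and put $U=\operatorname{Spec}A\setminus\{\mathfrak m\}$. Write $\Theta$ for the tangent sheaf, and set

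$$(\mathcal E,\mathcal M)=(\Omega^1,\mathcal O)\ \text{ for 1-forms},\qquad (\mathcal E,\mathcal M)=(\Theta,\Omega^n)\ \text{ for vector fields}.$$

In both cases $\Lambda^n\mathcal E\otimes\mathcal M^{2}=\Omega^n$. Define vector bundles on $U$ by

$$K^p=\Lambda^p\mathcal E\otimes\mathcal M,\qquad Q^p=K^p/(s\wedge K^{p-1}).$$

Thus $Q^p=\Omega^p/(s\wedge\Omega^{p-1})$ for a 1-form. There are pairings $Q^p\otimes Q^{n-1-p}\to\Omega^n$ given by $a\otimes b\mapsto s\wedge a\wedge b$. Let $\delta$ be the connecting map of

$$0\to Q^{m-1}\xrightarrow{s\wedge}K^m\to Q^m\to0 .$$

Let $\operatorname{Res}:H^{n-1}(U,\Omega^n)\to\mathbb R$ be the Grothendieck residue. For a system of parameters $g_1,\dots,g_n$, it sends the Čech class $\eta/(g_1\cdots g_n)$ to $(2\pi i)^{-n}\int_{|g_i|=\varepsilon}\eta/(g_1\cdots g_n)$.

**Definition.** On $H_s=H^{n-1-m}(U,Q^m)$ put

$$B_s(a,b)=\begin{cases}\pm\operatorname{Res}(s\wedge a\wedge b),&n\text{ odd},\\ \pm\operatorname{Res}(s\wedge\delta a\wedge b),&n\text{ even}.\end{cases}$$

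The sign depends only on $n$. It is fixed by requiring signature $+1$ for $\sum x_i\,dx_i$ on $\mathbb C^n$.

For $n\ge3$, the space $H_s$ is finite-dimensional by Grothendieck's finiteness theorem. For $n=2$, the form has finite rank, because the image of $\delta$ is finitely generated and $\mathfrak m$-torsion. Throughout, $\operatorname{sgn}$ denotes the signature of a possibly degenerate symmetric form of finite rank.

Let $\rho$ be a positive definite quadratic form on $\mathbb R^N$ such that $d\rho$ is admissible. A general one has this property, by Bertini's theorem.

**Theorem A.** *For every admissible 1-form or vector field $s$, the form $B_s$ is symmetric and*

$$\boxed{\ \operatorname{ind}(s)=1+\operatorname{sgn}B_s-\operatorname{sgn}B_{d\rho}.\ }$$

*If $n$ is odd, then $\operatorname{sgn}B_{d\rho}=\chi(L)/2$.*

Since $B_{-s}=(-1)^nB_s$, equation (1) gives a real Lê–Greuel formula on every isolated singularity.

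**Corollary.** *If $g(0)=0$ and $dg$ is admissible, then*

$$\chi(\Phi_\pm(g))=\operatorname{sgn}B_{d\rho}-(\mp1)^n\operatorname{sgn}B_{dg}.$$

### 1.3. Complete intersections

Now let $V=\{f_1=\dots=f_k=0\}$ be a complete intersection, with $N=n+k$ and $n\ge1$. Let $\omega=\sum a_i\,dx_i$ be admissible. Introduce homogeneous Lagrange multipliers $\lambda_0,\dots,\lambda_k$, and put

$$h_i=\lambda_0a_i-\sum_{j=1}^k\lambda_j\frac{\partial f_j}{\partial x_i},\qquad R=\mathbb R\{x\}[\lambda]\Big/\Big(f,\ h,\ \text{maximal minors of }\frac{\partial h}{\partial\lambda}\Big).$$

Grade $R$ by degree in $\lambda$. Then $R_0$ is the Lê–Greuel algebra, and $\nu=\dim R_0$ is the complex index of $\omega$ in the sense of [EG1]. Define

$$J_j=(-1)^j\det\frac{\partial(h_1,\dots,h_N,f_1,\dots,f_k)}{\partial(x_1,\dots,x_N,\lambda_0,\dots,\widehat{\lambda_j},\dots,\lambda_k)},\qquad \mathcal J=\frac1n\sum_{j=0}^k\frac{\partial J_j}{\partial\lambda_j}.$$

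Each $J_j$ has degree $n$ in $\lambda$, so $\mathcal J$ defines an element of $R_{n-1}$.

**Theorem B.** *If $\nu>0$, then $\mathcal J\neq0$ in $R_{n-1}$. Choose any linear functional $\ell$ on $R_{n-1}$ with $\ell(\mathcal J)>0$, and put*

$$q_\omega(a,b)=\begin{cases}\ell(ab)\ \text{ on }R_m,&n=2m+1,\\ \ell(\lambda_0ab)\ \text{ on }R_{m-1},&n=2m.\end{cases}$$

*Put $q_\omega=0$ if $\nu=0$. The underlying space has dimension $\nu$, the isometry class of $q_\omega$ is independent of $\ell$, and*

$$\operatorname{ind}(\omega)=1+\operatorname{sgn}q_\omega-\operatorname{sgn}q_{d\rho}.$$

For $k=0$ this is the ELK theorem. For $n=2$ and the functional constructed in §4, $q_\omega$ is the form on $R_0$ introduced in [EG3]. Theorem B therefore settles the relation of that form to the index on surfaces.

### 1.4. Arbitrary singularities

**Theorem C.** *Let $X$ be any affine variety over $\mathbb R$. There are finitely many projective morphisms $\pi_j:Y_j\to X$, with $Y_j$ smooth of pure dimension $n_j$, signs $c_j=\pm1$, and a Whitney stratification of $X$ defined over $\mathbb R$, with the following property.*

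*Let $x\in X(\mathbb R)$, and let $\omega$ be a regular 1-form whose restrictions to the complex strata have no zeros in a punctured neighbourhood of $x$. Then*

$$\operatorname{ind}(\omega;X(\mathbb R),x)=\sum_jc_j\operatorname{sgn}b_j,$$

*where $b_j$ is the nondegenerate Serre duality form on the finite-dimensional space $R^{n_j}\pi_{j*}(\Omega^\bullet_{Y_j},\pi_j^*\omega\wedge)_x$.*

Unlike the first two formulas, this one uses resolutions. They are chosen independently of $x$ and $\omega$.

To my knowledge, Theorems A and C and the even-dimensional case of Theorem B are new. The odd-dimensional case of Theorem B should be regarded as a version of Hennings's result.

The main step is Lemma 3, a coherent analogue of Novikov's additivity of the signature. It splits a signature on a resolution into $\operatorname{sgn}B_s$ and a term independent of $s$.

## 2. Sections with proper zero scheme

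Let $Y$ be a smooth quasi-projective $\mathbb R$-variety of pure dimension $n$. Define $\mathcal E$ and $K^p$ on $Y$ as in §1.2. Let $s\in\Gamma(Y,\mathcal E)$ have zero scheme $Z$.

The Koszul complex $K=(K^\bullet,s\wedge)$ is exact off $Z$. Let $\tau$ act on $K^p$ by $(-1)^p$. Then $u\otimes v\mapsto\tau u\wedge v$ is a perfect pairing of complexes $K\otimes K\to\Omega^n[-n]$. If $Z$ is proper, Serre duality gives a nondegenerate symmetric form $b_s$ on

$$\mathbb H^n(Y,K)=\mathbb H^n_Z(Y,K).$$

We normalize the sign of the trace map so that $b_s$ is positive for $\sum x_i\,dx_i$ on $\mathbb A^n$.

In local coordinates, 1-forms and vector fields give the same complex and the same pairing. Applying an automorphism of $\mathcal E$ to $s$ multiplies the pairing by its determinant. Hence a nondegenerate real zero contributes its Poincaré–Hopf index to the signature. A non-real zero contributes $0$.

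**Proposition 1.** *If $Z$ is proper, $\operatorname{sgn}b_s$ is the total Poincaré–Hopf index $\operatorname{ind}_Z(s)$ of $s$ on $Y(\mathbb R)$ around $Z(\mathbb R)$.*

This belongs to the theory of quadratic Euler classes developed in [LR, BW]. We give a direct proof.

*Proof.* Write $W^n_Z(Y)$ for Balmer's Witt group with supports in $Z$ and coefficients in $\Omega^n$. The self-dual complex $K[n]$ defines a class $e_Z(s)$ in this group. We use three standard facts.

* On regular varieties these groups satisfy localization, excision and $\mathbb A^1$-invariance [Ba, Gi].
* For $\bar Y$ smooth and projective, the signature of the Serre duality form on $\mathbb H^0$ defines a homomorphism $\sigma:W^n(\bar Y)\to\mathbb Z$ [CH].
* For $\Delta\subset\bar Y$ closed, $W^n_\Delta(\bar Y)$ has a finite filtration whose quotients are subquotients of sums of Witt groups of residue fields of points of $\Delta$. This is the Gersten–Witt spectral sequence [BaW] with supports.

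Choose a smooth compactification $Y\subset\bar Y\subset\mathbb P^r$. Put $\Delta=\bar Y\cap\{\sum z_i^2=0\}$. Then $Y_0=\bar Y\setminus\Delta$ is affine and contains all real points. In every residue field of $\Delta$, the element $-1$ is a sum of squares, so the Witt group of that field is torsion. Consequently $W^n(\bar Y)\to W^n(Y_0)$ has torsion kernel.

Let $\mathcal I$ be the ideal of $Z_0=Z\cap Y_0$ in $Y_0$. Since $Y_0$ is affine, there is $s'\in\Gamma(Y_0,\mathcal E)$ with $s'\equiv s\pmod{\mathcal I^2}$. Add to $s'$ a general real linear combination of generators of $\mathcal I^2\mathcal E$. By Bertini's theorem, the zeros of $s'$ outside $Z_0$ are now finitely many nondegenerate points $p$.

Let $\mathcal I'$ be the zero ideal of $s+t(s'-s)$ on $(Y\cap Y_0)\times\mathbb A^1$. We have $\mathcal I'+\mathcal I^2=\mathcal I$. By Nakayama's lemma, $\mathcal I'=\mathcal I$ near $Z_0\times\mathbb A^1$. Excision and homotopy invariance give $e_{Z_0}(s')=e_{Z_0}(s)$. Restricting to $t\in[0,1]$ shows that $s$ and $s'$ also have the same index around the compact set $Z(\mathbb R)$.

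The homotopy $ts'$ gives $e(s')=e(0)$ in $W^n(Y_0)$. Therefore

$$e(0)-e_Z(s)-\sum_pe_p(s')\in W^n(\bar Y)$$

is torsion. Applying $\sigma$, and then the Poincaré–Hopf theorem, we obtain

$$\sigma(e(0))=\operatorname{sgn}b_s+\sum_{p\text{ real}}\operatorname{ind}_p(s'),\qquad \chi(\bar Y(\mathbb R))=\operatorname{ind}_Z(s)+\sum_{p\text{ real}}\operatorname{ind}_p(s').$$

The same argument with $\mathcal I$ the unit ideal gives $\sigma(e(0))=\chi(\bar Y(\mathbb R))$. The proposition follows. ∎

## 3. Proof of Theorem A

### 3.1. Reduction to the algebraic case

Let $\mathsf E$ be $\Omega^1_A$ or $\operatorname{Der}A$, according to the type of $s$.

**Lemma 2.** *If $s'-s\in\mathfrak m^r\mathsf E$ with $r$ large, then $s'$ is admissible, $\operatorname{ind}(s')=\operatorname{ind}(s)$, and $B_{s'}\cong B_s$.*

*Proof.* The ideal $\{\theta(s):\theta\in\operatorname{Hom}_A(\mathsf E,A)\}$ contains a power of $\mathfrak m$, because $s$ has no zeros on $U$. So for large $r$ we can write $s'-s=\sum\theta_i(s)\eta_i$ with $\eta_i\in\mathfrak m\mathsf E$.

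The endomorphism $1+t\sum\eta_i\otimes\theta_i$ sends $s$ to $s+t(s'-s)$. Its determinant on $U$ is

$$w_t=\det\big(\delta_{ij}+t\,\theta_i(\eta_j)\big)\in1+\mathfrak m .$$

Thus for $t\in[0,1]$ these sections have no zeros in a fixed punctured neighbourhood. This proves the first two claims.

At $t=1$ we get an isomorphism $H_s\to H_{s'}$ which pulls $B_{s'}$ back to $B_s(w_1\,\cdot\,,\cdot)$. Since $w_1$ is the square of a unit of $A$, the forms are isometric. ∎

By Artin's theorems, the completion of an isolated singularity is algebraizable [A2, Theorem 3.8], and analytic algebras with isomorphic completions are isomorphic [A1]. Both results hold over $\mathbb R$. So we may assume that $V$ is the germ at $0$ of an affine $\mathbb R$-variety $X$ which is smooth off $0$.

By Lemma 2 we may assume that $s$ is algebraic. After shrinking $X$, it has no zeros off $0$. Flat base change does not alter modules of finite length, so $B_s$ modulo its radical can be computed over $\mathcal O_{X,0}$.

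Let $\pi:Y\to X$ be the normalization followed by a functorial resolution. It is an isomorphism off $0$. One-forms pull back to $Y$, and vector fields lift to $Y$ [GKK, §4]. The zeros of the lifted section lie in the proper fibre $E=\pi^{-1}(0)$.

Let $Y_\varepsilon\subset Y(\mathbb R)$ be the preimage of a small closed ball. It is a compact manifold with boundary $L$. An outward field on it has total index $\chi(Y_\varepsilon)$. Hence Proposition 1 and the definition of the radial index give

$$\operatorname{sgn}b_s=\chi(Y_\varepsilon)+\operatorname{ind}(s)-1. \tag{2}$$

From now on, replace $Y$ by its base change to $\operatorname{Spec}\mathcal O_{X,0}$, so that $U=Y\setminus E$. We use the following consequence of Grothendieck duality and local duality; see also [Li].

**(D)** *For a bounded complex $\mathcal F$ of vector bundles on $Y$, the trace pairing between $\mathbb H^i_E(Y,\mathcal F)$ and $\mathbb H^{n-i}(Y,\mathcal F^\vee\otimes\Omega^n)$ has zero left and right kernels.*

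### 3.2. Cochains

We use the Thom–Whitney cochains of the Godement resolution [NA]. They form an exact functor computing sheaf cohomology, and their products are graded-commutative. Restriction from $Y$ to $U$ is surjective. Its kernel, the cochains *supported in $E$*, computes local cohomology.

A $q$-cochain $u$ of $K^p$ has *type* $p$ and degree $|u|=p+q$. Let $d$ be the cochain differential, with the usual signs making it a derivation for this degree. Then $D=d+s\wedge$ computes the hypercohomology of $K$.

The normalized trace is a linear functional on the $n$-cocycles of $\Omega^n$ supported in $E$. Extend it arbitrarily to a linear functional $\int$ on all $n$-cochains of $\Omega^n$, and by zero to other types and degrees. Put

$$(u,v)=\int\tau u\cdot v,\qquad \{u,v\}=\int d(\tau u\cdot v).$$

These pairings have the following properties.

1. The pairing $(\ ,\ )$ is symmetric in degree $n$. Interchanging the factors gives $(-1)^n$, and moving $\tau$ to the other factor gives another $(-1)^n$.
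2. The number $\{u,v\}$ depends only on the restriction to $U$ of the type $n$ component of $\tau u\cdot v$. Indeed, the trace kills coboundaries of cochains supported in $E$. If that restriction is an $(n-1)$-cocycle, $\{u,v\}$ is its residue, up to a sign depending only on $n$.
3. Since $\tau D=(d-s\wedge)\tau$, the Leibniz rule gives
$$\{u,v\}=(Du,v)+(-1)^{|u|}(u,Dv). \tag{3}$$

Consider the subcomplexes

$$F=K^{\ge m+1}\ \subset\ F'=K^{\ge n-m}.$$

Products of cochains of $F$ with cochains of $F'$ vanish, because their type exceeds $n$. The complex $F$ is dual to $K/F'$, and $F'$ is dual to $K/F$.

On $U$, the complex $K$ is exact and $K/F$ is a resolution of $Q^m[-m]$. Therefore

$$H_s=\mathbb H^{n-1}(U,K/F)\cong\mathbb H^n(U,F).$$

Represent $a,a'\in H_s$ by cochains $\xi,\xi'$ on $Y$ of degree $n-1$ such that $D\xi$ and $D\xi'$ lie in $F$ over $U$. Define

$$B(a,a')=-\{\xi,D\xi'\}=-(D\xi,D\xi'). \tag{4}$$

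The first expression vanishes if $\xi|_U$ lies in $F$. The second is symmetric and vanishes if $\xi$ is $D$-exact. So $B$ is a well-defined symmetric form on $H_s$.

To compare $B$ with $B_s$, choose $\xi=\xi_0+\dots+\xi_m$ with $\xi_p$ of type $p$, and similarly for $\xi'$. On $U$ we have $D\xi'=s\wedge\xi'_m$. Hence

$$B(a,a')=\pm\operatorname{Res}(s\wedge\xi_{n-1-m}\wedge\xi'_m).$$

For odd $n$, the cochain $\xi_{n-1-m}=\xi_m$ represents $a$. For even $n$, the equation $d\xi_m=-s\wedge\xi_{m-1}$ shows that $\xi_{n-1-m}=\xi_{m-1}$ represents $\pm\delta a$. Thus $B=\pm B_s$, with a sign depending only on $n$. In particular $B_s$ is symmetric.

Finally, put $G=\mathbb H^n_E(Y,F'/F)$, with the symmetric form $I(c,c')=(c,c')$. If $n$ is odd, then $G=0$. If $n=2m$, then $G=H^m_E(Y,K^m)$. In this case $I$ has finite rank, since it factors through the finite-dimensional space $H^m(Y,K^m)$.

**The form $I$ does not depend on $s$.** It is also the same for 1-forms and for vector fields. Indeed, contraction identifies $\Lambda^m\Theta\otimes\Omega^{2m}$ with $\Omega^m$. In coordinates this is the star operator up to a uniform sign, and $*u\wedge *v=u\wedge v$ in the middle degree.

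### 3.3. Additivity

**Lemma 3.** $\operatorname{sgn}b_s=\operatorname{sgn}B+\operatorname{sgn}I$.

*Proof.* For any symmetric form $b$ of finite rank and any subspace $S$,

$$\operatorname{sgn}b=\operatorname{sgn}(b|_S)+\operatorname{sgn}(b|_{S^\perp}). \tag{5}$$

To see this, divide by the radical. Then $S\cap S^\perp$ is isotropic with orthogonal complement $S+S^\perp$, so the restriction of $b$ to $S+S^\perp$ has the same signature as $b$.

Write $H=\mathbb H^n(Y,K)=\mathbb H^n_E(Y,K)$, and consider the natural maps

$$\begin{aligned}
\alpha&:\mathbb H^n(Y,F)\to H, & \beta&:\mathbb H^n(Y,F)\to\mathbb H^n(U,F)=H_s,\\
\alpha'&:\mathbb H^n_E(Y,F')\to H, & \gamma&:\mathbb H^n_E(Y,F')\to G,\\
\partial&:H_s\to\mathbb H^n_E(Y,K/F), & \iota&:G\to\mathbb H^n_E(Y,K/F).
\end{aligned}$$

Here $\partial$ is the connecting map of local cohomology. It sends the class of $\xi$ to the class of $D\xi$ modulo $F$.

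*Step 1: the images of $\beta$ and $\gamma$.* Let $u,v$ be cocycles of $F$ of degree $n$. Choose $\xi,\xi'$ on $Y$ with $u=D\xi$ and $v=D\xi'$ over $U$. Then $u-D\xi$ is supported in $E$, and $(u,v)=0$. By (3) and (4),

$$b_s(\alpha u,\alpha v)=(u-D\xi,v)=-\{\xi,v\}=B(\beta u,\beta v).$$

For cocycles $u,v$ of $F'$ supported in $E$, we have $b_s(\alpha'u,\alpha'v)=I(\gamma u,\gamma v)$ by definition.

By (D), $(\operatorname{im}\alpha)^\perp$ is the kernel of $H\to\mathbb H^n_E(Y,K/F')$. This kernel is $\operatorname{im}\alpha'$. So (5) gives

$$\operatorname{sgn}b_s=\operatorname{sgn}(B|_{\operatorname{im}\beta})+\operatorname{sgn}(I|_{\operatorname{im}\gamma}). \tag{6}$$

*Step 2: their orthogonal complements.* If $\xi$ represents $a$, then $B(a,\beta v)=-(D\xi,v)$. By (D), this vanishes for all $v$ exactly when $\partial a$ maps to zero in $\mathbb H^n_E(Y,K/F')$. Hence

$$(\operatorname{im}\beta)^\perp=\partial^{-1}(\operatorname{im}\iota).$$

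Likewise, $I(c,\gamma v)$ vanishes for all $v$ exactly when $\iota c$ maps to zero in $\mathbb H^n(Y,K/F)$. Hence

$$(\operatorname{im}\gamma)^\perp=\iota^{-1}(\operatorname{im}\partial).$$

So the space $P=\{(a,c):\partial a=\iota c\}$ surjects onto both complements.

*Step 3: the complements have opposite signatures.* Let $(a,c)\in P$, and represent $c$ by a cochain of $F'$ supported in $E$. Since $\partial a=\iota c$, we can change a representative $\xi$ of $a$ by a cochain supported in $E$ so that $D\xi\equiv c$ modulo $F$. Do the same for $(a',c')\in P$. Since $F\cdot F'=0$,

$$B(a,a')=-(D\xi,D\xi')=-(c,c')=-I(c,c').$$

Pullback by a surjection preserves the signature. Therefore

$$\operatorname{sgn}(B|_{(\operatorname{im}\beta)^\perp})+\operatorname{sgn}(I|_{(\operatorname{im}\gamma)^\perp})=0 .$$

Add this to (6), and apply (5) to $B$ and to $I$. ∎

### 3.4. Conclusion

Take first $Y=X=\mathbb A^n$ and $s=\sum x_i\,dx_i$. Then $G=0$ because $m<n$, so Lemma 3 gives $\operatorname{sgn}B=1$. Thus the universal sign in $B=\pm B_s$ is $+$.

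In general, (2) and Lemma 3 give

$$\operatorname{sgn}B_s=\operatorname{ind}(s)-1+\kappa,\qquad \kappa=\chi(Y_\varepsilon)-\operatorname{sgn}I,$$

and $\kappa$ is independent of $s$. By (1), $\operatorname{ind}(d\rho)=1$. Hence $\kappa=\operatorname{sgn}B_{d\rho}$.

If $n$ is odd, then $I=0$ and $Y_\varepsilon$ is a compact odd-dimensional manifold with boundary $L$. So $\kappa=\chi(L)/2$. This proves Theorem A. ∎

## 4. Proof of Theorem B

This section is independent of §§2–3. Duality between symmetric powers is classical [Ei, §A2.6]; see also [EU]. Comparing two indices through conservation of number is the method of Gómez-Mont and of [EGS].

### 4.1. The element $\mathcal J$

**Lemma 4.** *If $h(p,\lambda)=0$ and $\lambda\ne0$, then $J_j=\lambda_j\mathcal J$ at $(p,\lambda)$ for all $j$.*

*Proof.* Put $\Xi=\sum J_j\,\partial/\partial\lambda_j$. The part of $dh_1\wedge\dots\wedge dh_N\wedge df_1\wedge\dots\wedge df_k$ containing every $dx_i$ is $dx\wedge\iota_\Xi d\lambda$, where $dx$ and $d\lambda$ are the volume forms. Hence $\Xi$ and $\mathcal J=\frac1n\operatorname{div}\Xi$ do not depend on the choice of unimodular linear coordinates in $\lambda$.

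Choose such coordinates $\mu$ with the given $\lambda$ on the $\mu_0$-axis. The column $\partial h/\partial\mu_0$ then vanishes at $x=p$. So at $x=p$ we have $\Xi=\varphi(\mu)\,\partial/\partial\mu_0$, with $\varphi$ homogeneous of degree $n$. On the axis, $n\varphi=\mu_0\,\partial\varphi/\partial\mu_0$. Thus $\Xi$ is $\mathcal J$ times the Euler field there. ∎

### 4.2. Duality in a family

Assume $\nu>0$ and fix a real 1-form $\eta$. Consider the deformation

$$f_u=f+bx-e,\qquad \omega_u=\omega+t\eta+\sum c_i\,dx_i,\qquad u=(t,e,b,c),$$

where $b$ is a $k\times N$ matrix and $e$ is a $k$-vector. Put $T=\mathbb R\{u\}$. Let $M=\bigoplus M_d$ be the algebra defined like $R$, but over $\mathbb R\{x,u\}$ and from $(f_u,\omega_u)$. Its fibre at $u=0$ is $R$. Define $\mathcal J\in M_{n-1}$ in the same way.

We have $\mathbb R\{x,u\}/(f_u)=\mathbb R\{x,t,b,c\}$. Here the entries of $\partial h/\partial\lambda$, together with $x$ and $t$, are local coordinates. The standard results on a generic $(k+1)\times N$ matrix therefore apply [BV; Ei, Theorem A2.10]:

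* $M_0$ is a normal Cohen–Macaulay domain of codimension $n$. In particular $\dim M_0=\dim T$.
* For $0\le d\le n$, the module $M_d$ is maximal Cohen–Macaulay of rank one over $M_0$, and hence reflexive.
* The locus $C^\circ\subset\operatorname{Spec}M_0$ where the matrix has rank $k$ is smooth, and its complement has codimension at least two. On $C^\circ$, the module $M_1$ is invertible and $M_d=M_1^{\otimes d}$.

Since $R_0$ is finite-dimensional, these $M_d$ are finite over $T$. Being Cohen–Macaulay, they are free of rank $\nu$. Moreover, for $0\le d\le n-1$, multiplication gives an isomorphism

$$M_d\cong\operatorname{Hom}_{M_0}(M_{n-1-d},M_{n-1}), \tag{7}$$

because both sides are reflexive and the map is an isomorphism on $C^\circ$.

Over $C^\circ$, the equations $h=0$ determine a unique point $[\lambda]\in\mathbb P^k$. So $C^\circ$ is an open part of the complete intersection $\{h=f_u=0\}$ in the space of triples $(x,[\lambda],u)$. The different of a complete intersection over $T$ is generated by its relative Jacobian. In the chart $\lambda_j=1$, this Jacobian is $\pm J_j$, which equals $\pm\mathcal J$ by Lemma 4.

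Consequently $\varphi\mapsto\varphi/\mathcal J$ identifies $M_{n-1}$ with the inverse different $\operatorname{Hom}_T(M_0,T)$. This holds first on $C^\circ$, and then everywhere by reflexivity. Together with (7), it shows that

$$\tilde\ell(\varphi)=\operatorname{Tr}_{M_0/T}(\varphi/\mathcal J)$$

takes values in $T$, and that the pairings

$$M_d\times M_{n-1-d}\to T,\qquad (a,a')\mapsto\tilde\ell(aa') \tag{8}$$

are perfect.

Let $\ell_0$ be the specialization of $\tilde\ell$ at $u=0$. For $w\in R_0$,

$$\ell_0(w\mathcal J)=\operatorname{Tr}(w)=\nu\,w(0).$$

In particular $\mathcal J\ne0$. By (8), every functional on $R_{n-1}$ has the form $\ell_0(w\,\cdot)$. It is positive on $\mathcal J$ exactly when $w(0)>0$, and then $w$ is the square of a unit. So the isometry class of $q_\omega$ does not depend on $\ell$.

### 4.3. Conservation of the signature

Restrict the family to the real $t$-axis, so that $V$ is fixed. Using $\tilde\ell$, we get a continuous family of symmetric forms $q(t)$ on spaces of dimension $\nu$.

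**Their rank is constant.** For odd $n$ they are nondegenerate by (8). For $n=2m$, the pairing (8) identifies the adjoint of $q(t)$ with multiplication by $\lambda_0$ from degree $m-1$ to degree $m$. In positive degrees the minors lie in the ideal $(h)$, by Cramer's rule. So the cokernel of this multiplication is the degree $m$ part of

$$A[\lambda_1,\dots,\lambda_k]\Big/\Big(\sum_j\lambda_j\frac{\partial f_j}{\partial x_i}\ :\ 1\le i\le N\Big),$$

which does not depend on $t$. It follows that $\operatorname{sgn}q(t)$ is constant for small $t$.

The form $q(t)$ splits orthogonally over the origin and the nearby zeros of $\omega+t\eta$ on $V\setminus\{0\}$. On each nonzero local summand, the value of the functional on $\mathcal J$ is the trace of $1$, which is positive. So the summand at the origin is $q_{\omega+t\eta}$. A pair of conjugate points contributes signature zero, because multiplication by $i$ reverses the sign of its form.

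A nondegenerate real zero $p\ne0$ contributes the sign of $J_0$ at $\lambda_0=1$, by Lemma 4. Here

$$J_0=\det\begin{pmatrix}\partial h/\partial x&-(\partial f/\partial x)^{\mathsf T}\\ \partial f/\partial x&0\end{pmatrix}.$$

In a basis adapted to $T_pV$, this is a nonzero square times the Jacobian at $p$ of the restricted 1-form. Its sign is therefore the index at $p$.

Thus, if $t$ is small and the zeros off the origin are nondegenerate,

$$\operatorname{sgn}q_\omega=\operatorname{sgn}q_{\omega+t\eta}+\sum_{p\ne0\text{ real}}\operatorname{ind}_p(\omega+t\eta).$$

The radial index satisfies the same identity. So the difference $\psi(\omega)=\operatorname{ind}(\omega)-\operatorname{sgn}q_\omega$ satisfies

$$\psi(\omega+t\eta)=\psi(\omega)\quad\text{for all such }t. \tag{9}$$

If $\nu=0$, then $V$ is smooth, $\omega$ does not vanish on it, and (9) is trivial.

### 4.4. Connecting two forms

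Let $\theta$ be a 1-form with affine-linear coefficients, and put $\omega_t=(1-t)\omega+t\theta$. For $(p,t)\in(V\setminus\{0\})\times\mathbb C^*$, the 1-jet of $\omega_t|_V$ at $p$ depends submersively on $\theta$. Jets with a degenerate zero have codimension $n+1$.

By parametric transversality, only countably many pairs $(p,t)$ are degenerate zeros, provided $\theta$ avoids a countable union of complex submanifolds of positive codimension. Almost every real $\theta$ does so.

For such $\theta$, each $\omega_t$ has a countable zero set. Together with the origin this set is analytic, so $\omega_t$ is admissible. Also, all but countably many $\omega_t$ have only nondegenerate zeros off $0$.

By (9), every $t_0\in[0,1]$ has a neighbourhood in which $\psi(\omega_t)=\psi(\omega_{t_0})$ outside a countable set. Hence $\psi(\omega_t)$ is constant, and $\psi(\omega)=\psi(\theta)$.

Choose $\theta$ that works for both $\omega$ and $d\rho$. Then $\psi(\omega)=\psi(d\rho)=1-\operatorname{sgn}q_{d\rho}$. This proves Theorem B. ∎

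## 5. Proof of Theorem C

**Choice of the data.** Embed $X$ in $\mathbb A^N$. We first find $\pi_j$ and $c_j$ with

$$\sum_jc_j\,\chi\big(\pi_j^{-1}(y)(\mathbb R)\big)=1\qquad\text{for all }y\in X(\mathbb R). \tag{10}$$

For a projective morphism $Z\to X$, let $[Z]$ be the function $y\mapsto\chi(Z_y(\mathbb R))$. Let $\tilde Z\to Z$ be a resolution which is an isomorphism off a nowhere dense closed subset $Z'$, with preimage $\tilde Z'$. Then

$$[Z]=[\tilde Z]-[\tilde Z']+[Z'].$$

The last two varieties have smaller dimension. Induction, starting with $Z=X$, gives (10).

By generic smoothness and Noetherian induction, $X$ has a stratification with the following property: at each $z\in Y_j(\mathbb C)$, the image of $d\pi_j$ contains the tangent space of the stratum through $\pi_j(z)$. Refine it to a Whitney stratification. The property is preserved.

It follows that $\pi_j^*\omega$ can vanish only over singular points of $\omega$, that is, zeros of its restrictions to strata. After shrinking $X$ around $x$, the zero scheme of $\pi_j^*\omega$ lies in $\pi_j^{-1}(x)$ and is proper. By Proposition 1, it remains to prove

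$$\operatorname{ind}(\omega;X(\mathbb R),x)=\sum_jc_j\operatorname{ind}_{\pi_j^{-1}(x)}(\pi_j^*\omega). \tag{11}$$

Both sides make sense for smooth 1-forms with an isolated singular point on $X(\mathbb R)$, and both satisfy conservation of number.

**Reduction to exact forms.** The conormal bundles of the real strata have dimension $N$, and their frontiers have smaller dimension. Add a small general constant form to $\omega$. Its graph then avoids the frontiers and is transverse to the conormal bundles.

So it suffices to prove (11) at a point $p$ of a stratum $S$ where $\omega|_S$ has a nondegenerate zero and $\omega(p)$ annihilates no limit of tangent spaces of other strata.

Keep $\omega(p)$ fixed and deform the germ, keeping the zero on $S$ nondegenerate. The singular point stays uniformly isolated, so neither side of (11) changes. Each component of $GL_d(\mathbb R)$ contains symmetric matrices. We may therefore assume that $\omega=dg$, where $g$ is a polynomial of degree at most two with $g(p)=0$.

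**Exact forms.** For $0<t\ll\varepsilon\ll1$ put

$$\Sigma=X(\mathbb R)\cap\{|y-p|\le\varepsilon,\ |g|\le t\},\qquad \Sigma_-=\Sigma\cap\{g=-t\}.$$

The set $\Sigma$ is contractible. Along its lateral boundary, $(g,|y-p|^2)$ is a submersion on each stratum, so its pullback to $Y_j(\mathbb R)$ is a submersion too. Morse theory on the manifold with corners $\pi_j^{-1}(\Sigma)\subset Y_j(\mathbb R)$ gives

$$\operatorname{ind}_{\pi_j^{-1}(p)}\big(d(g\circ\pi_j)\big)=\chi(\pi_j^{-1}\Sigma)-\chi(\pi_j^{-1}\Sigma_-).$$

By (10) and Fubini's theorem for the Euler characteristic, the right side of (11) equals $1-\chi(\Sigma_-)$. By (1), this is the radial index. ∎

## 6. Two examples

**A quadric cone.** Let $f=(x^2+y^2-z^2)/2$ and $\omega=dx$. Then $R_0=\mathbb R[x]/(x^2)$, $\lambda_0=x\lambda_1$ and $\mathcal J=-\lambda_0$. So $q_\omega\cong\operatorname{diag}(-1,0)$.

For $d\rho=ax\,dx+by\,dy+cz\,dz$ with $a,b,c>0$ and $a\ne b$, the algebra $R_0$ has dimension $6$. The constant and quadratic parts together contribute signature zero. On $x,y,z$ the form is diagonal, with the signs of

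$$(b-a)(a+c),\qquad (a-b)(b+c),\qquad (a+c)(b+c).$$

Hence $\operatorname{sgn}q_{d\rho}=1$, and Theorem B gives $\operatorname{ind}(dx)=-1$. This agrees with (1), since $\Phi_-(x)$ consists of two arcs.

**Cones over projective manifolds.** Let $V$ be the cone over a smooth real projective variety $Z$ of dimension $2m\ge2$. Such cones need not be smoothable or Cohen–Macaulay. For the Euler vector field $s$, the bundle $Q^m$ is the pullback of $\Omega^m_Z$, and

$$H_s=\bigoplus_{d\in\mathbb Z}H^m(Z,\Omega^m_Z(d)).$$

The form $B_s$ pairs degrees $d$ and $-d$ by Serre duality, so only $d=0$ contributes to its signature. The link $L$ is a double cover of $Z(\mathbb R)$. Theorem A therefore says that the suitably signed cup product on $H^m(Z,\Omega^m_Z)$ has signature $\chi(Z(\mathbb R))$. This is the known Hodge-cohomological formula for the Euler characteristic of a real projective manifold [Ab, LR].
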